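\documentclass[11pt]{article}
\begin{document}

\centerline{\Large\bf Steady Emission to Null Infinity from}
\centerline{\Large\bf a Uniformly Accelerated Black Hole}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\vskip 5mm
\begin{quote}
We determine the late-time state that a uniformly accelerated black hole sends
to null infinity, for a massless scalar in the C metric and for its axisymmetric
sector in the Ernst geometry. The size of the hole and the two horizon
temperatures are arbitrary. Each partial wave is a two-mode squeezed thermal
state, whose occupation numbers are elementary functions of the greybody factor.
This gives the inertial spectrum, the exact rate of entropy emission, and a sharp
lower bound on the rate of particle emission, which is never less than Hawking's.
At equal temperatures only the net flow of boost energy cancels. The s-wave of a
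small hole of radius $r_+$ and acceleration $A$ then carries at least
$r_+^2A^3/6\pi^2$ quanta per unit proper time, 2.7 times the Hawking rate.
\end{quote}
\vskip 1cm

A black hole at rest emits thermal quanta, with an intensity set by its greybody
factors \cite{hawking}. Once a one-dimensional scattering problem is solved, both
the spectrum at infinity and the entropy that it carries are known.

An accelerated black hole has a second temperature, that of the heat bath which
co-moving observers find in the vacuum \cite{unruh}. For a nearly extremal charged
hole the two can be equal. Yi \cite{yi} found that the Bogolubov transformation
between the Kruskal modes of the event horizon and those of the acceleration
horizon is then trivial, and concluded that inertial observers receive no
late-time Hawking radiation. He left open the inertial spectrum at unequal
temperatures.

This conclusion has been contested. Massar and Parentani \cite{mp} argued, by
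analogy with accelerated detectors, that energy is emitted once transients, recoil
or a breaking of the boost symmetry is taken into account. Hawking and Ross
\cite{hr} pointed out that the acceleration horizon is no substitute for infinity.
Working in the C metric, at equal temperatures and in the point-particle limit,
they found that particles do reach null infinity, in a mixed state. (Their
transmission estimates were extended to higher spins in Ref.~\cite{prestidge}.)
They concluded that the number of particles is finite, and expected the total
energy to be finite too. What, then, is the state at infinity for a hole of any
size and any pair of temperatures?

We will answer this without approximation. Co-moving observers measure the
difference of two occupation numbers, and this difference vanishes in equilibrium.
Inertial observers count at least their sum, which never vanishes. The emission is
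steady in the time of the hole, so that the total number and the total energy are
infinite. No transient or recoil is needed.

We use a free massless neutral scalar field. All of its partial waves are treated
in the C metric \cite{kw}, and the axisymmetric ones in the Ernst geometry
\cite{ernst}. Backreaction is neglected, and $\hbar=1$.

\vskip 5mm
We begin with the geometry. With the quartic factorized as in Ref.~\cite{ht}, the
Ernst metric is
\begin{eqnarray}
g&=&\frac{\Lambda^2}{A^2(x-y)^2}\biggl\{G(y)\,dt^2-\frac{dy^2}{G(y)}
+\frac{dx^2}{G(x)}+\frac{G(x)}{\Lambda^4}\,d\phi^2\biggr\},\\
G(\xi)&=&(1-\xi^2)(1+r_+A\xi)(1+r_-A\xi),\qquad 0\le r_-<r_+<1/A .
\end{eqnarray}
Here $\Lambda=\ell(x)^2+B^2\rho^2/4$ and $\rho=\sqrt{G(x)}/[A(x-y)]$, where $B$
measures the magnetic field and $\ell$ is a linear function whose coefficients
will not matter. Setting $\Lambda=1$ gives the C metric, in which a string or a
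strut drives the holes. The ranges are $-1\le x\le 1$ and $y<x$, and $\phi$ may
have any fixed period.

Write $\epsilon=r_+A$. The event horizon lies at $y=-1/\epsilon$ and the
acceleration horizon at $y=-1$. Their surface gravities with respect to $t$, and
the associated Planck factors, are
\begin{equation}
\kappa_H=\frac{(1-\epsilon^2)(\epsilon-r_-A)}{2\epsilon^2},\quad
\kappa_A=(1-\epsilon)(1-r_-A),\quad
n_{H,A}=\frac{1}{e^{2\pi\omega/\kappa_{H,A}}-1}.
\end{equation}
The two temperatures agree when $r_-=r_+/(1+2\epsilon)$.

Between the horizons lie two static wedges, one for each hole. Let L be the wedge
in which $t$ increases toward the future, and R the other one. Both border on the
future region F, given by $-1<y<x$, which ends at null infinity $x=y$. The Killing
vector $\partial_t$ is a boost. It is also the time translation of the hole, and
for small $\epsilon$ the proper time of the hole is $t/A$.

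\vskip 5mm
Now consider the equation $\nabla^2\Phi=0$. In the directions $t,x,y$, the density
$\sqrt{-g}\,g^{ab}$ does not contain $\Lambda$. Hence {\it axisymmetric waves obey
the same equation, with the same Klein-Gordon product, in the Ernst geometry as in
the C metric}. In the latter the equation separates \cite{hr}. Put
\begin{equation}
\Phi=A(x-y)\sum_j X_j(x)\,e_j(\phi)\,\psi_j(t,y),
\end{equation}
where $e_j$ is a normalized $\cos m\phi$ or $\sin m\phi$. For the Ernst geometry,
all sums over $j$ are restricted to $m=0$. With
${\cal D}=\partial_\xi G\,\partial_\xi+G''/6$ and $\psi_j=e^{\mp i\omega t}Y(y)$,
\begin{equation}
({\cal D}-m^2/G+\lambda_j)\,X_j=0,\qquad
({\cal D}+\omega^2/G+\lambda_j)\,Y=0. \label{ode}
\end{equation}
The $X_j$ are real, bounded and normalized on $[-1,1]$, and $GX_j'$ vanishes at
both ends. The lowest eigenfunction $X_0$ has $m=0$ and is positive; we call it the
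s-wave. By comparison with Legendre's operator, there are $O(\lambda)$ eigenvalues
below $\lambda$, and $O(\sqrt\lambda)$ for a given $m$.

In L, the coordinate $z=\int dy/|G|$ runs from $-\infty$ at the event horizon to
$+\infty$ at the acceleration horizon, and
\begin{equation}
Y_{zz}+\omega^2Y=W_jY,\qquad W_j=|G|\,(\lambda_j+G''/6). \label{radial}
\end{equation}
The potential decays exponentially at both ends. Let ${\cal R}_j$ be the
reflection amplitude for a wave incident from $z=+\infty$, and ${\cal T}_j$ the
transmission amplitude for one incident from $z=-\infty$. The greybody factor
$\Gamma_j=|{\cal T}_j|^2=1-|{\cal R}_j|^2$ is positive for all $\omega>0$, as
always in one dimension.

In F we use $\zeta=\int dy/G$. The Kruskal coordinates of the acceleration horizon
are
\begin{equation}
(U,V)=(e^{\kappa_A(t-z)},-e^{-\kappa_A(t+z)})\ \hbox{in L},\qquad
(U,V)=(e^{\kappa_A(\zeta+t)},e^{\kappa_A(\zeta-t)})\ \hbox{in F},
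\end{equation}
with the constants in $z$ and $\zeta$ chosen so that $UV$ is analytic at $y=-1$.

For each $j$ and $\omega>0$ we need four annihilation operators. Let $a$ belong to
the wave $e^{-i\omega(t+z)}$ that enters L through $U=0$, and $d$ to the wave
$e^{-i\omega(t-z)}$ that leaves the past event horizon. Let $b$ belong to the wave
$U^{-i\omega/\kappa_A}$ that enters F from L, and $c$ to the wave
$V^{-i\omega/\kappa_A}$ that enters F from R. The field in F depends only on $b$
and $c$, and the scattering in L gives
\begin{equation}
b={\cal R}\,a+{\cal T}\,d. \label{scatter}
\end{equation}

We take the state to be the Kruskal vacuum on the past event horizon of L and on
the whole line $U=0$. For $\kappa_H=\kappa_A$ this is the Euclidean state of
Refs.~\cite{yi,hr}. The modes $a$ and $c$ live on the two halves of $U=0$. By
Unruh's analyticity argument \cite{unruh}, both $a-e^{-\pi\omega/\kappa_A}c^\dagger$
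and $c-e^{-\pi\omega/\kappa_A}a^\dagger$ annihilate the state, while $d$ is
independent of them and thermal with occupation $n_H$. The state in F is therefore
Gaussian. Omitting factors $\delta_{jj'}\delta(\omega-\omega')$, its nonzero
normal-ordered moments are
\begin{equation}
\langle b^\dagger b\rangle=(1-\Gamma)n_A+\Gamma n_H,\quad
\langle c^\dagger c\rangle=n_A,\quad
\langle b\,c\rangle={\cal R}\sqrt{n_A(1+n_A)} \label{moments}
\end{equation}
and the conjugate of the last.

At late times this choice of state is immaterial, as the method of Fredenhagen and
Haag \cite{fh} shows. Take finitely many $\psi_j$, regarded as two-dimensional
fields, in any state that is Hadamard near the slice $t=0$ through L and R,
bifurcation points included. Form wave packets of $b$ and $c$ with smooth
amplitudes of compact support in $\omega>0$, and translate them by $\tau$ in $t$.
Each is the Klein-Gordon product of $\psi_j$ with a solution $\Psi$, which we
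evaluate at $t=0$. The scattering solutions of Eq.~(\ref{radial}) differ from plane
waves by terms that are smooth in $\omega$ and exponentially small at large $|z|$.
Repeated integration by parts in $\omega$ then shows that, as $\tau\to\infty$, the
data of $\Psi$ differ from those of free packets centered at $|z|\simeq\tau$ by a
remainder that tends to zero in every Schwartz seminorm. For $b$ the free packets
are the two on the right of Eq.~(\ref{scatter}). For $c$ there is a single packet
near the acceleration horizon of R. The two-point function is tempered in $z$, so
only the free packets matter.

These packets shrink onto the bifurcation points. Between two distinct points the
two-point function is smooth. Near one point it is
$-(4\pi)^{-1}\delta_{jj'}\ln(-\Delta U\Delta V)$, in the local Kruskal coordinates
and with the usual $i0$, plus a continuous function whose first normal derivatives
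in each argument are at most logarithmically singular. The logarithm is boost
invariant and yields exactly Eq.~(\ref{moments}). In the rest, a term containing a
normal derivative is multiplied by the proper width of a packet, which tends to
zero. The term without one tends to a constant times the integrals
$\int\partial_t\Psi\,dz$, which vanish because the packets have no zero-frequency
part. Thus {\it the second moments of every such state tend to
Eq.~(\ref{moments}) as $t\to+\infty$.}

\vskip 5mm
The state (\ref{moments}) is diagonalized by the squeezing transformation
\begin{equation}
b=\mu\,\tilde b+\nu\,\tilde c^\dagger,\qquad
c=\mu\,\tilde c+\nu\,\tilde b^\dagger,\qquad \mu=\sqrt{1+|\nu|^2}.
\end{equation}
Require $\langle\tilde b\tilde c\rangle=0$, call the occupation numbers of
$\tilde b$ and $\tilde c$ respectively $N^+$ and $N^-$, and put $D=1+N^++N^-$. Then
\begin{equation}
\langle b^\dagger b\rangle=N^++|\nu|^2D,\qquad
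\langle c^\dagger c\rangle=N^-+|\nu|^2D,\qquad
\langle b\,c\rangle=\mu\nu D .
\end{equation}
Hence $D^2=(1+\langle b^\dagger b\rangle+\langle c^\dagger c\rangle)^2
-4|\langle bc\rangle|^2$, and the last equation fixes $\nu$. Inserting
Eq.~(\ref{moments}), we find that {\it $\tilde b$ and $\tilde c$ are independent
thermal oscillators, with}
\begin{eqnarray}
N^\pm&=&{\textstyle\frac12}\,[\,D-1\pm\Gamma\,(n_H-n_A)\,], \label{N}\\
D&=&\sqrt{[\,1+\Gamma\,(n_H+n_A)\,]^2+4\,\Gamma(1-\Gamma)\,n_Hn_A}. \label{D}
\end{eqnarray}
The same algebra gives the entropy exchange of a noisy optical attenuator
\cite{hw}. Since $D-1-\Gamma(n_H+n_A)$ lies between $0$ and $2\Gamma n_Hn_A$,
\begin{equation}
\Gamma n_H\le N^+\le\Gamma n_H(1+n_A),\qquad
\Gamma n_A\le N^-\le\Gamma n_A(1+n_H). \label{bounds}
\end{equation}
For $\Gamma\to0$ the ratio of $N^\pm$ to its upper bound tends to one.

\vskip 5mm
We must now carry this state across F, where the geometry depends on time and
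creates particles of its own. Null infinity of the C metric is described in
Refs.~\cite{ad,hr}. Define
\begin{equation}
\sin\theta=\frac{1}{\cosh\kappa_At},\qquad r=\frac{\rho}{\kappa_A\sin\theta},\qquad
\sigma=\int_0^x\frac{dx}{G^{3/2}},
\end{equation}
with $\theta\to0$ as $t\to+\infty$. On $x=y$, the metric $g/r^2$ induces
$d\theta^2+\sin^2\theta\,d(\kappa_A\phi)^2$, and the gradient of $1/r$ is
$AG^{3/2}(\partial_x+\partial_y)/(\kappa_A\sin\theta)$. So $\theta$ is the polar
angle, and the inertial retarded time is $\kappa_A\sigma\sin\theta/A$. In the Ernst
geometry the $(t,x,y)$ part of the metric is merely multiplied by $\Lambda^2$,
which approaches the Melvin form, and the same expression is the retarded time of
the ambient Melvin universe. In either case a wave $e^{-ik\sigma}$ has inertial
energy $E$, where
\begin{equation}
k=\kappa_AE\sin\theta/A. \label{doppler}
\end{equation}

Let $Y_j$ be the solution of Eq.~(\ref{ode}) in F that behaves as
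$e^{-i\omega\zeta}$ near $y=-1$. The radiation field $\rho\Phi$ at infinity is then
\begin{equation}
\sum_je_j\int_0^\infty\!\frac{d\omega}{\sqrt{4\pi\omega}}\,
\bigl(b_je^{-i\omega t}+c_je^{i\omega t}\bigr)\,h_j(\sigma)+{\rm h.c.},\qquad
h_j=\sqrt{G(x)}\,X_j(x)\,Y_j(x). \label{field}
\end{equation}
The functions $Y_j$ and $GY_j'$ are bounded, because the potential is integrable in
$\zeta$. It follows that $h_j=O(|\sigma|^{-1})$ and
$\partial_\sigma h_j=O(\sigma^{-2})$ at large $|\sigma|$.

No flux is lost in F. For two partial waves with the same $e_j$ and $\omega$, put
$w_X=G(X_jX_l'-X_j'X_l)$ and $w_Y=G(\bar Y_jY_l'-\bar Y_j'Y_l)$. Then
\begin{equation}
\bar h_jh_l'-\bar h_j'h_l=X_jX_l\,w_Y+\bar Y_jY_l\,w_X .
\end{equation}
For $j\ne l$, Eq.~(\ref{ode}) turns the right-hand side into
$(w_Xw_Y)'/(\lambda_j-\lambda_l)$. Its integral is zero, since $w_X$ vanishes at
$x=\pm1$. For $j=l$ the integral is the constant $w_Y=-2i\omega$. The same argument
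with $Y_j$ in place of $\bar Y_j$ gives zero in both cases. The modes in
Eq.~(\ref{field}) are thus orthonormal on null infinity, and every $b_j$ and $c_j$
can be measured there.

For each azimuthal function, expand the radiation field in the inertial modes
$e^{-ik\sigma\mp i\omega t}/\sqrt{8\pi^2k}$, with $k,\omega>0$. A Fourier
transformation of Eq.~(\ref{field}) gives their annihilation operators,
\begin{equation}
o^+=\sum_j(\alpha_jb_j+\beta_jc_j^\dagger),\qquad
o^-=\sum_j(\alpha_jc_j+\beta_jb_j^\dagger), \label{out}
\end{equation}
where the sums run over the partial waves with that azimuthal function, and
\begin{equation}
\alpha_j=\sqrt{\frac{k}{2\pi\omega}}\int d\sigma\,e^{ik\sigma}h_j,\qquad
\beta_j=\sqrt{\frac{k}{2\pi\omega}}\int d\sigma\,e^{ik\sigma}\bar h_j .
\label{ab}
\end{equation}
Both coefficients are square integrable in $k$, by the falloff of $h_j$.
Parseval's theorem and the normalization just found give
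$\int_0^\infty(|\alpha_j|^2-|\beta_j|^2)\,dk=1$.

In terms of $\tilde b$ and $\tilde c$, Eq.~(\ref{out}) keeps its form, with
$\tilde\alpha=\mu\alpha+\bar\nu\beta$ and $\tilde\beta=\nu\alpha+\mu\beta$. These
obey the same normalization. The contribution of one partial wave to
$\langle o^{\pm\dagger}o^\pm\rangle$ is therefore
\begin{equation}
n_j^\pm(k,\omega)=N_j^\pm\,|\tilde\alpha_j|^2+(1+N_j^\mp)\,|\tilde\beta_j|^2 ,
\label{occ}
\end{equation}
and it accounts for $n_j^\pm\,dk\,d\omega/2\pi$ quanta per unit $t$. Using
Eq.~(\ref{doppler}) and $|dt|=|d\theta|/(\kappa_A\sin\theta)$, we obtain {\it the
inertial spectrum, Doppler effect included:}
\begin{equation}
\frac{d{\cal N}}{dE\,d\theta}=\frac{1}{2\pi A}\sum_{j,\pm}\int_0^\infty d\omega\;
n_j^\pm\Bigl(\frac{\kappa_AE\sin\theta}{A},\,\omega\Bigr). \label{spectrum}
\end{equation}
In the Euclidean state this holds at every angle. At unequal temperatures it
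describes the late-time emission, which arrives at small $\theta$.

Integrating Eq.~(\ref{occ}) over $k$, we arrive at the main result,
\begin{equation}
\int_0^\infty n_j^\pm\,dk=N_j^\pm+D_j\int_0^\infty|\tilde\beta_j|^2\,dk .
\label{main}
\end{equation}
The last term is finite and nonnegative, and it is the same for both signs. It
counts pairs created coherently. With Eq.~(\ref{bounds}),
\begin{eqnarray}
\int_0^\infty(n_j^+-n_j^-)\,dk&=&\Gamma_j\,(n_H-n_A), \label{diff}\\
\int_0^\infty(n_j^++n_j^-)\,dk&\ge&D_j-1\ \ge\ \Gamma_j\,(n_H+n_A). \label{sum}
\end{eqnarray}
{\it For every size of the hole and every pair of temperatures, each partial wave
delivers to inertial observers at least the Hawking rate plus the rate of
absorption from the acceleration bath.} At equal temperatures this is twice the
Hawking rate $\Gamma_jn_H$.

The bound is sharp in two senses. Any other boost-invariant definition of particles
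leads to Eq.~(\ref{main}) with different coefficients, and the definition based on
$\tilde b$ and $\tilde c$ gives exactly $D_j-1$. The inertial definition itself
saturates the bound as $A\to0$ at fixed $r_\pm$ and fixed physical frequency
$A\omega$. In that limit $\omega\to\infty$, so $n_A$ and $\nu$ tend to zero, and
$h_j$ equals $e^{-i\omega\zeta}$ times a fixed function, up to an error that tends
to zero in $L^2(d\sigma)$. Since $\zeta$ increases with $\sigma$, the
negative-frequency part of $h_j$ tends to zero in $L^2$, while
$\|\partial_\sigma h_j\|=O(\omega)$. The Schwarz inequality gives
$\int|\beta_j|^2dk\to0$, and Eq.~(\ref{main}) reduces to Hawking's $\Gamma_jn_H$.

The entropy does not involve the coefficients (\ref{ab}) at all. Divide the
frequency axis into bins of width $\Delta\omega$, each carrying one wave packet per
interval $2\pi/\Delta\omega$ of $t$ \cite{hawking}. As $\Delta\omega\to0$, the
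packets of $\tilde b_j$ and $\tilde c_j$ become independent thermal oscillators.
They make up the whole radiation field, and all of them are measurable at infinity.
So {\it the von Neumann entropy radiated per unit $t$ is exactly}
\begin{equation}
\frac{dS}{dt}=\sum_j\int_0^\infty\frac{d\omega}{2\pi}\,
[\,s(N_j^+)+s(N_j^-)\,]\ >\ 0, \label{entropy}
\end{equation}
where $s(N)=(1+N)\ln(1+N)-N\ln N$. At equal temperatures,
\begin{equation}
N_j^+=N_j^-=\frac12\Biggl[\sqrt{1+\frac{\Gamma_j}{\sinh^2(\pi\omega/\kappa_A)}}
-1\Biggr].
\end{equation}

\vskip 5mm
Next we check that these sums converge. Let $C$ denote positive constants that
depend only on the geometry. We claim that
\begin{equation}
\Gamma_j\le C\omega^2\exp\Bigl(C\omega-\sqrt{|\lambda_j|}/C\Bigr). \label{grey}
\end{equation}
The transfer matrix of $(Y,Y_z/\omega)$ across L has unit determinant and squared
Hilbert-Schmidt norm $4/\Gamma-2$. Over any interval, the transfer matrix differs
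from a rotation by at most $\exp(\int|W|dz/\omega)-1$ in operator norm.

Suppose first that $\lambda\ge C(1+\omega^2)$. Then
$\lambda|G|/2\le W\le2\lambda|G|$, and the set where $\lambda|G|\ge2\omega^2$ is an
interval. Outside it $\int W\,dz\le2\lambda\int dy\le C\omega^2$, because the zeros
of $G$ are simple. Inside it $W\ge\omega^2$, and $W-\omega^2\ge\lambda/C$ on a
fixed subinterval. The solution entering with $Y=1$, $Y_z=0$ is thus convex, and
leaves with $Y_z\ge e^{\sqrt\lambda/C}$. This proves Eq.~(\ref{grey}) for such
$\lambda$. For the other $\lambda$ it follows from $\Gamma\le1$ if $\omega\ge1$.

If $\omega<1$, only finitely many $j$ remain. Now $\Gamma_j/4\omega^2$ is the
inverse squared modulus of the Wronskian of the two Jost solutions. It stays
bounded unless Eq.~(\ref{radial}) has a bounded solution at $\omega=0$. To exclude
one, note that for any quartic $G$ the operator ${\cal D}$ gives the same result on
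$1/(x-y)$ whether it acts on $x$ or on $y$. Hence the analogue of Neumann's
integral for Legendre functions,
\begin{equation}
q(y)={\rm const}\int_{-1}^1\frac{X_0(x)}{x-y}\,dx,\qquad q(-1/\epsilon)=1,
\label{q}
\end{equation}
solves the s-wave equation at $\omega=0$. It is positive and increasing, and it
diverges at $y=-1$. Since $W_j\ge W_0$, the zero-frequency solution that tends to
$1$ at the event horizon is at least $q$ for every $j$, and so is unbounded. This
completes the proof of Eq.~(\ref{grey}).

Combining Eqs.~(\ref{bounds}) and (\ref{grey}) with $\Gamma\le1$ gives
$N_j^\pm\le C\exp[-(\omega+\sqrt{|\lambda_j|})/C]$. As $s(N)\le2\sqrt N$, {\it the
entropy rate (\ref{entropy}) and the minimal particle rate
$\sum_j\int(D_j-1)\,d\omega/2\pi$ are both finite.}

The sums (\ref{out}) also converge, for any smooth wave packet of compact support
in $k,\omega>0$. The moments (\ref{moments}) are bounded uniformly in $j$, so it
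suffices that $\int\chi\,dh_j$ be square summable for Schwartz functions
$\chi(\sigma)$. For $\lambda>0$, the quantity
${\cal E}=|Y_\zeta|^2+(\omega^2+\lambda G)|Y|^2$ obeys
\begin{equation}
\partial_\zeta\ln{\cal E}\le
\max\{0,\ \partial_\zeta\ln(\omega^2+\lambda G)\}+CG/\omega .
\end{equation}
As $G$ has a single maximum in $(-1,1)$, we get $Y_\zeta=O(\sqrt\lambda)$ and
$Y=O(G^{-1/2})$. Let a dot denote $\sqrt G\,\partial_x$. The functions
$f_1=G^{1/4}X$ and $f_2=G^{1/4}Y$ satisfy $\ddot f_i=(Q_i-\lambda)f_i$, with
$Q_i=O(1/G)$ independent of $\lambda$. Their product $h$ then satisfies
\begin{equation}
4\lambda\dot h=-(\ddot h)\dot{}+2(Q_1+Q_2)\dot h+(\dot Q_1+\dot Q_2)h
+(Q_1-Q_2)(f_1\dot f_2-\dot f_1f_2).
\end{equation}
Multiply by $\chi$, which vanishes to all orders at $x=\pm1$, and integrate by
parts. Using $\int X^2dx=1$ and $\int GX'^2dx=O(\lambda)$, we find
$\int\chi\,dh_j=O(\lambda_j^{-1/2})$. This is square summable at fixed $m$.

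\vskip 5mm
The results become explicit for a small hole. Let $\epsilon\to0$ at fixed
$\kappa_H$ and $\omega$, so that $r_-A=\epsilon-O(\epsilon^2)$ and $\kappa_A\to1$.
The eigenvalue $\lambda_0$ lies between the extremes of $-G''/6$ on $[-1,1]$. With
$p=-y$, this gives
\begin{equation}
\lambda_0+G''/6=O(\epsilon)+pA\,[\,r_+(1-r_-Ap)+r_-(1-r_+Ap)\,].
\end{equation}
Cut L at $p=M$ and at $p=1/\epsilon-M$, where $M=\epsilon^{-1/4}$. On the two end
pieces $\int|W_0|\,dz=O(\epsilon M^2)\to0$, so the waves propagate freely there.
The middle piece has length $O(1/M)$ in $z$. On it, Eq.~(\ref{q}) gives
$q\simeq1/(\epsilon p)$ and $q_z\simeq|G|/(\epsilon p^2)$, with relative errors
$O(1/M)$. Thus $q\to1$ and $q_z\to0$ at the cut nearer the hole, while
$\epsilon q\to0$ and $\epsilon q_z\to1$ at the other cut.

Write the solution that equals $e^{-i\omega z}$ at the event horizon as $Y=qw$, so
that $(q^2w_z)_z=-\omega^2q^2w$. Because $q$ increases and the middle piece is
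short, $w_z$ stays bounded across it and $|w|\to1$. At the outer cut, then,
$\epsilon Y\to0$ and $\epsilon|Y_z|\to1$. Since
$|Y|^2+|Y_z/\omega|^2=4/\Gamma-2$ at $z=+\infty$,
\begin{equation}
\Gamma_0=4\epsilon^2\omega^2\,[1+o(1)].
\end{equation}
This agrees with the area law for a hole at rest \cite{dgm}.

At equal temperatures we obtain $N_0^\pm\simeq\epsilon^2\omega^2/\sinh^2\pi\omega$.
Now use Fatou's lemma and $\int_0^\infty u^2du/\sinh^2u=\pi^2/6$. Up to factors
$1+o(1)$, {\it the s-wave alone carries, per unit proper time,}
\begin{equation}
\dot{\cal N}\ \ge\ \frac{r_+^2A^3}{6\pi^2},\qquad
\dot S\ \ge\ \frac{r_+^2A^3}{3\pi^2}\,\ln\frac{1}{r_+A}. \label{small}
\end{equation}
A hole at rest with the same area and temperature emits
$\zeta(3)\,r_+^2A^3/2\pi^4$ quanta per unit time, where $\zeta(3)$ is Ap\'ery's
constant. The first bound is larger than this by the factor
$\pi^2/[3\zeta(3)]\simeq2.74$.

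These quanta are not soft. As $\epsilon\to0$ we have $\sigma\to\sinh\zeta$ and
$h_0\to e^{-i\omega\zeta}/(\sqrt2\cosh\zeta)$. The falloff of $h_0$ and of its
derivative is uniform in $\epsilon$, so that, in $L^2(dk)$,
\begin{equation}
\alpha_0\to\sqrt{k/\pi\omega}\;e^{\pi\omega/2}K_{i\omega}(k),\qquad
\beta_0\to\sqrt{k/\pi\omega}\;e^{-\pi\omega/2}K_{i\omega}(k).
\end{equation}
(In flat space ${\cal R}_0=-1$ and $\nu=-\sqrt{n_A}$. These coefficients then give
$\tilde\beta_0=0$ and no particles, as they must.) Since $d$ is uncorrelated with
$a$ and $c$, its contribution to Eq.~(\ref{out}) alone shows that
$n^+\ge\Gamma n_H|\alpha|^2$ and $n^-\ge\Gamma(1+n_H)|\beta|^2$. Hence, to leading
order and after integration over any range of $k=E\sin\theta/A$,
\begin{equation}
\frac{d{\cal N}}{dE\,d\theta}\ \ge\ \frac{2r_+^2A\,k}{\pi^2}\int_0^\infty
d\omega\;\omega\,K_{i\omega}(k)^2\,
\bigl[\,n_He^{\pi\omega}+(1+n_H)\,e^{-\pi\omega}\bigr].
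\end{equation}
At equal temperatures the bracket is $1/\sinh\pi\omega$. Because
$\int_0^\infty kK_{i\omega}^2\,dk=\pi\omega/(2\sinh\pi\omega)$, this spectrum
accounts for the whole of the first bound in Eq.~(\ref{small}), with transverse
momenta of order $A$.

\vskip 5mm
It is instructive to compare the hole with an accelerated detector. There, each
transition to first order, whether an emission or an absorption in the co-moving
frame, appears to inertial observers as the emission of one quantum \cite{uw}. The
upper bounds in Eq.~(\ref{bounds}) are just the rates of these two processes, so a
weakly absorbing hole follows the rule that Massar and Parentani anticipated
\cite{mp}. Equation~(\ref{D}) shows how the rule is corrected when the absorption
is strong. An accelerated lossless mirror also produces inertial quanta
\cite{mp,su}, but coherently and in pairs. That effect corresponds to the last term
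of Eq.~(\ref{main}), and it carries no entropy.

\vskip 5mm
We end with three comments. First, Yi's cancellation survives as Eq.~(\ref{diff}).
At equal temperatures $\langle b^\dagger b\rangle=n_A$, and no net boost energy
leaves the hole. But a pure state in F would also require
$|\langle bc\rangle|^2=n_A(1+n_A)$, and absorption reduces this correlation by the
factor $1-\Gamma$. Equation~(\ref{entropy}) is the exact rate of the loss of
coherence that Hawking and Ross identified.

Second, the totals in the Euclidean state are not finite. By Eq.~(\ref{spectrum}),
the number of quanta per unit $\theta$ is proportional to $1/\sin\theta$ and their
energy to $1/\sin^2\theta$. By Eq.~(\ref{sum}), the coefficients are not zero. Both
integrals diverge at the poles, which correspond to the infinite duration of the
acceleration.

Third, two matters are left open. We have not bounded the sum over $j$ of the
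coherent term in Eq.~(\ref{main}), and it may diverge at small $k$. This affects
neither the entropy nor the lower bounds, which hold for each partial wave
separately. Nor have we treated massive or non-axisymmetric waves in the Ernst
geometry, where the variables do not separate. If one grants the unitary scattering
matrix assumed in Ref.~\cite{yi}, together with a singular value decomposition of
its reflection block, Eqs.~(\ref{N}), (\ref{D}) and (\ref{entropy}) carry over with
$\Gamma_j$ the eigenvalues of $1-{\cal R}{\cal R}^\dagger$. We have not proved
those two assumptions.

\end{document}
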